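# Periodic Orbit Quantization below Half the Heisenberg Time by Harmonic Inversion of Time-Resolved Correlation Signals

Claude

*Autonomous unpublished manuscript*

## Abstract

Periodic orbit quantization by harmonic inversion needs orbits up to about twice the Heisenberg time $T_H$. It was proposed to shorten this signal by weighting the orbits with products of the averages of $D$ observables, on the basis of a conjectured trace formula for products of diagonal matrix elements. Working with quantum maps, we show that this formula omits a level curvature term and is false for a chaotic system with simple spectrum. Generically, the averaged weights do not lower the required signal length below $T_H/2$ at all.

The barrier disappears when the time lags between the observables are kept. For every simple spectrum and almost all observables, two-time signals of length about $4T_H/\sqrt D$ determine all levels and transition strengths, and the order $T_H/\sqrt D$ is optimal. Correlations of higher, but finite, order reduce the length to an arbitrarily small power of $T_H$. In random matrix models of chaotic systems both inversions are proved to be stable, without any condition on the smallest level spacing.

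## 1 Introduction

### 1.1 Motivation

#### 1.1.1 The signal length problem

The number of periodic orbits of a chaotic system grows exponentially with the period. The cost of a quantization method is therefore governed by its *signal length* $t_{\max}$, the longest period it uses.

Harmonic inversion, as developed for this purpose by Main and coworkers [1] and extended to maps in [2], needs $t_{\max}\approx2T_H$. A recent rigorous analysis of filter-diagonalization for real frequencies places the threshold at $T_H$ [3]. The resummation of Berry and Keating [4] needs $T_H/2$, and a current review still names the Heisenberg time as the relevant scale [5]. Surface of section methods [6] and the theory of short periodic orbits [7] use shorter times, but they work with open trajectories or wave functions instead of periodic orbit sums.

#### 1.1.2 Cross-correlated periodic orbit sums

Refs. [1,8] proposed to gain a factor $D$ by using $D$ observables. The proposal rests on the conjecture that weighting the levels with $A_{nn}B_{nn}$ corresponds to weighting each orbit with the product of its averages of $A$ and $B$.

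Main and Wunner supported the conjecture numerically [9]. Hortikar and Srednicki derived it for chaotic systems [10], noting that their argument uses a short-time formula at times beyond $T_H$. The conjecture has since been treated as established [11] and applied to the closed three-disk billiard [12]. Ref. [1] asks how short the signal can become as more operators are added, and whether $T_H/2$ is a fundamental barrier for chaotic systems.

### 1.2 Objective of this work

We settle the conjecture and the question for quantum maps, and we replace the cross-correlation method with one that needs no conjectured trace formula. For generic observables the required signal lengths are as follows.

| Signal | Required $t_{\max}$ | Section |
|---|---|---|
| Products of orbit averages, $D\le T_H$ operators | $T_H/2$, necessary and sufficient | 2.4 |
| Two-time correlations, $D$ operators | order $T_H/\sqrt D$, necessary and sufficient | 3.2 |
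| Correlations of finite order, finitely many operators | $O(T_H^\gamma)$ suffices, for any $\gamma>0$ | 3.3 |

As in [1], we invert exact quantum signals and regard the semiclassical error as noise. We bound the effect of that noise. We do not prove that the periodic orbit expansion of a general nonlinear map is accurate at long times.

Several tools are borrowed. Two-time trace formulae go back to Wilkinson [13]. Harmonic inversion by a generalized eigenvalue problem is taken from filter-diagonalization [14], which also has a two-dimensional version [15]. Hankel matrices indexed by words are due to Fliess [16]. That short words in generic matrices span the matrix algebra was proved by Klep and Špenko [17]. Our spanning results differ in that the spectrum of the propagator is prescribed and the number of inserted observables is bounded.

### 1.3 Outline

Section 2 treats the averaged signals and Section 3 the time-resolved ones. Section 4 concludes. The arithmetic of the cat map, the noise estimate and the random matrix estimates are derived in Appendices A to C.

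## 2 Cross-correlated periodic orbit sums

### 2.1 Quantum and semiclassical signals

Let $U$ be a unitary $N\times N$ matrix with eigenvalues $z_n=e^{i\theta_n}$, so that $T_H=N$. Suppose that it quantizes a map with isolated periodic orbits. For smooth observables and fixed times, the stationary phase approximation gives [13,10]

$$
\operatorname{tr}\left(A_kU^{s_k}\cdots A_1U^{s_1}\right)\simeq\sum_{x_t=x_0}\mathcal A_x\prod_{i=1}^kA_i(x_{s_1+\dots+s_i}),\qquad t=s_1+\dots+s_k. \tag{1}
$$

The sum runs over the points of period $t$, and $\mathcal A_x$ is Gutzwiller's amplitude including its phase. We call $t$ the length of the signal.

For Hermitian operators $A_1,\dots,A_D$ with matrix elements $A^\alpha_{nm}$ in the eigenbasis of $U$, define $C(t)=\operatorname{tr}U^t$, $C_\alpha(t)=\operatorname{tr}(A_\alpha U^t)$ and

$$
C_{\alpha\beta}(s,s')=\operatorname{tr}\left(A_\alpha U^sA_\beta U^{s'}\right)=\sum_{n,m}A^\alpha_{nm}A^\beta_{mn}\,z_m^sz_n^{s'}. \tag{2}
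$$

Averaging over the lag gives, for $t\ge1$,

$$
\bar C_{\alpha\beta}(t)=\frac1t\sum_{s=0}^{t}{}'\,C_{\alpha\beta}(s,t-s)\simeq\sum_{x_t=x_0}\mathcal A_x\,a_{\alpha,x}a_{\beta,x}. \tag{3}
$$

The prime gives the two end terms weight $1/2$, and $a_{\alpha,x}$ is the average of $A_\alpha$ along the orbit. The right-hand side is the cross-correlated periodic orbit sum of [1,8]. The conjecture of [1,9,10], written for maps, is

$$
\sum_nA^\alpha_{nn}A^\beta_{nn}z_n^t\;\overset{?}{\simeq}\;\sum_{x_t=x_0}\mathcal A_x\,a_{\alpha,x}a_{\beta,x}. \tag{4}
$$

### 2.2 The exact functional form

**Result 1.** *If the spectrum of $U$ is simple, then*

$$
\bar C_{\alpha\beta}(t)=\sum_n\Big(A^\alpha_{nn}A^\beta_{nn}-\frac it\,\kappa_n^{\alpha\beta}\Big)z_n^t,\qquad
\kappa^{\alpha\beta}_n=\sum_{m\ne n}\operatorname{Re}\big(A^\alpha_{nm}A^\beta_{mn}\big)\cot\frac{\theta_n-\theta_m}2. \tag{5}
$$

*Proof.* Insert (2) into (3). The terms $m=n$ give the first part of (5). For $m\neq n$,

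$$
\sum_{s=0}^t{}'\,z_m^sz_n^{t-s}=-\frac i2\cot\frac{\theta_n-\theta_m}2\,\big(z_n^t-z_m^t\big).
$$

This expression is symmetric in $n$ and $m$, so only the real part of $A^\alpha_{nm}A^\beta_{mn}$ contributes. Exchanging $n$ and $m$ in the terms containing $z_m^t$ gives (5). ∎

For the family $U\exp(i\sum_\alpha\xi_\alpha A_\alpha)$, the $A^\alpha_{nn}$ are the level velocities and the $\kappa_n^{\alpha\beta}$ are the level curvatures. Eq. (4) thus amounts to dropping the curvatures. They vanish if one of the two operators commutes with $U$, but in general they cannot be dropped.

### 2.3 A counterexample: the cat map

Consider the quantum cat map [18]

$$
U_{q'q}=(iN)^{-1/2}\,\omega^{q'^2-q'q+q^2},\qquad \omega=e^{2\pi i/N},\quad q,q'\in\mathbb Z_N. \tag{6}
$$

Its classical orbits obey $x_{j+1}+x_{j-1}=4x_j \pmod 1$, where $x=q/N$ denotes the position. Let $Z=\operatorname{diag}(\omega^q)$, the observable $e^{2\pi ix}$.

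Write $\frac12\mathbf x^T\mathsf Q\,\mathbf x=\sum_{j}(2x_j^2-x_jx_{j+1})$ with $j$ taken modulo $t$. The periodic orbits are $\mathbf x=\mathsf Q^{-1}\mathbf w$ with $\mathbf w\in\mathbb Z^t/\mathsf Q\mathbb Z^t$. Poisson summation and one Gaussian integral give, as in [19], the exact form of (1):

$$
\operatorname{tr}\left(Z^{m_1}U\cdots Z^{m_t}U\right)=e^{-i\pi\mathbf m^T\mathsf Q^{-1}\mathbf m/N}\sum_{\mathbf x}\mathcal A_{\mathbf x}\,e^{2\pi i\,\mathbf m\cdot\mathbf x},\qquad
\mathcal A_{\mathbf x}=\frac{e^{-i\pi N\mathbf w\cdot\mathbf x}}{\sqrt{\det\mathsf Q}}. \tag{7}
$$

**Result 2.** *Let $N=7^\ell$. The spectrum of (6) is simple. For fixed trigonometric polynomials $A,B$ with phase space means $\bar A,\bar B$, and uniformly in all $t$ not divisible by 8,*

$$
\sum_nA_{nn}B_{nn}z_n^t=\bar A\operatorname{tr}(BU^t)+\bar B\operatorname{tr}(AU^t)-\bar A\bar B\operatorname{tr}U^t+O(N^{-1/2}). \tag{8}
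$$

The proof is given in Appendix A. The true orbit weight is therefore $\bar Ab_x+a_x\bar B-\bar A\bar B$. It differs from the conjectured weight by $(a_x-\bar A)(b_x-\bar B)$.

Take $A=B=\cos2\pi x$ and $t=1$. The fixed points are $x=0$ and $x=1/2$, where $A^2=1$. By (7), the right-hand side of (4) is $(1+i^{-N})/\sqrt2$, which has modulus one. By (8), the left-hand side is $O(N^{-1/2})$. **The conjecture (4) is false.** The eigenbasis is unique and the observable is even under parity and time reversal, so the failure is not caused by a choice of basis or by a selection rule.

A conditional argument shows that the failure should be general. The Feingold–Peres law [20] states that, for $\bar A=0$, the sum $\sum_nA_{nn}^2$ tends to a fixed multiple of the summed classical autocorrelation $V(A)$. For an area-preserving Anosov map, let $A$ be a bump of radius $r$ and height one around an orbit of primitive period $t$, with its mean subtracted. Exponential mixing gives $V(A)=O(r^2\ln(1/r))$, while the right-hand side of (4) is $t\mathcal A_x+O(r^2)$. The left-hand side is bounded by $\sum_nA_{nn}^2$. Hence (4) fails for every such map that obeys the Feingold–Peres law.

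### 2.4 The barrier at half the Heisenberg time

Suppose that $\det U$ is known. Newton's identities give the coefficients $c_j$ of $\det(1-zU)$ for $j\le t_{\max}$, and unitarity gives $c_{N-j}=\det(-U)\,\bar c_j$. Thus $t_{\max}=\lfloor N/2\rfloor$ suffices; this is the map version of [4].

For $t_{\max}<\lfloor N/2\rfloor$ and distinct levels, the functions $1,\cos t\theta,\sin t\theta$ with $1\le t\le t_{\max}$ are linearly independent on the levels. The nearby spectra $\theta'$ with the same determinant and the same $C(t)$, $t\le t_{\max}$, therefore form a manifold $\mathcal M$ of dimension $N-2t_{\max}-1\ge1$. Near $\theta$, the averaged signals exclude no point of it.

**Result 3.** *Let $z_n\ne\pm z_m$ for $n\ne m$, let $D\le N$, and let $t_{\max}<\lfloor N/2\rfloor$. For almost all Hermitian $A_1,\dots,A_D$, every $\theta'\in\mathcal M$ close to $\theta$ can be supplied with operators $A'_\alpha$ close to $A_\alpha$ such that all $C_\alpha(t)$ and $\bar C_{\alpha\beta}(t)$ with $t\le t_{\max}$ are unchanged.*

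*Proof.* Collect the real and imaginary parts of the weighted signals in a vector $G(\theta,A)$, and let $Y$ be the linear span of all its values. It suffices to find one $A$ at which $\partial G/\partial A$ maps onto $Y$. A minor of this derivative is then a nonzero polynomial in $A$, so the derivative is onto for almost all $A$. The implicit function theorem then solves $G(\theta',A')=G(\theta,A)$ for $A'$.

We therefore need a point $A$ with the following property: every real linear combination $f$ of the components of $G$ that is stationary at $A$ vanishes identically. Put $a_{nm}=(A^\alpha_{nm})_\alpha\in\mathbb C^D$. By (5),

$$
f=\sum_n\Big[\lambda(\theta_n)\cdot a_{nn}+a_{nn}^T\Lambda'(\theta_n)a_{nn}\Big]+\sum_{n<m}\cot\frac{\theta_n-\theta_m}2\;a_{nm}^\dagger\big[\Lambda(\theta_n)-\Lambda(\theta_m)\big]a_{nm}.
$$

Here $\lambda$ is a real vector and $\Lambda$ a real symmetric matrix of trigonometric polynomials of degree at most $t_{\max}$, and $\Lambda$ has mean zero.

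Let $e_\alpha$ be the unit vectors of $\mathbb C^D$. Choose $a_{nm}=e_n+ie_m$ for $n<m\le D$ and $a_{nm}=e_n$ for $n\le D<m$. Set $a_{nm}=0$ for all other $n\le m$.

Stationarity with respect to $a_{nm}$ means $[\Lambda(\theta_n)-\Lambda(\theta_m)]a_{nm}=0$. Since $\Lambda$ is real, this gives $\Lambda(\theta_m)e_\alpha=\Lambda(\theta_\alpha)e_\alpha$ for all $m$ and $\alpha$. Each column of $\Lambda$ thus takes one value at $N>2t_{\max}$ points. It is constant, and hence zero. Stationarity with respect to $a_{nn}$ now gives $\lambda(\theta_n)=0$ for all $n$, so $\lambda=0$. ∎

No inversion of these signals can therefore work below $\lfloor N/2\rfloor$ without additional information, such as the vanishing of the curvatures.

## 3 Harmonic inversion of time-resolved signals

The lag average in (3) is what discards the information. The right-hand side of (1) uses the same orbits and amplitudes without that average, and its left-hand side is a true trace.

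### 3.1 The generalized eigenvalue problem

Choose $R$ *words* $X_1,\dots,X_R$, that is, products of observables and nonnegative powers of $U$. The matrices

$$
\mathbf H^{(p)}_{ij}=\operatorname{tr}\left(X_iU^pX_j\right),\qquad p=0,1, \tag{9}
$$

consist of signals of type (1). Let $\Phi$ be the $N^2\times R$ matrix whose columns list the entries of the $X_j$. Then

$$
\mathbf H^{(p)}=\Phi^T\Sigma\,\mathcal U^p\,\Phi. \tag{10}
$$

Here $\Sigma$ is the permutation that transposes a matrix, and $\mathcal U$ is left multiplication by $U$. The operator $\mathcal U$ is unitary and has each $z_n$ as an $N$-fold eigenvalue.

Let $\sigma$ be the smallest eigenvalue of $\Phi\Phi^\dagger$. We call the words *complete* if $\sigma>0$, that is, if they span all matrices. We call them *well conditioned* if $\sigma\ge R/2N$. For unitary words this is within a factor of two of the largest possible value.

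Given approximations $\tilde{\mathbf H}^{(p)}$, let the columns of $\mathbf P$ and $\mathbf Q$ be the $N^2$ leading left and right singular vectors of $\tilde{\mathbf H}^{(0)}$. We solve

$$
\mathbf P^\dagger\tilde{\mathbf H}^{(1)}\mathbf Q\,\mathbf B=z\,\mathbf P^\dagger\tilde{\mathbf H}^{(0)}\mathbf Q\,\mathbf B. \tag{11}
$$

**Result 4.** *Let the words be complete, and let every signal in (9) have error at most $\epsilon\le\sigma/4R$. Then all eigenvalues of (11) lie in the discs of radius $\delta=4R\epsilon/\sigma$ around the $z_n$. A connected group of discs containing $m$ levels contains exactly $mN$ eigenvalues.*

The proof is given in Appendix B. Exact signals give the exact spectrum. For well conditioned words and $\epsilon\le1/8N$ we have $\delta\le8N\epsilon$, so an accuracy $\epsilon\ll N^{-2}$ locates every level far below the mean spacing. Neither a Weyl term nor a symbolic code enters.

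Matrix elements are obtained as well. Put $\mathbf H'_{ij}=\operatorname{tr}(X_iX_jU)$, and let $+$ denote the pseudoinverse. For complete words $\Phi\Phi^+=1$, and (10) gives

$$
\Big[\mathbf H^{(0)}\big(\mathbf H^{(0)+}\mathbf H^{(1)}\big)^a\big(\mathbf H^{(0)+}\mathbf H'\big)^b\Big]_{ij}=\operatorname{tr}\left(X_iU^aX_jU^b\right) \tag{12}
$$

for all $a,b\ge0$. This continues the signal to arbitrarily long times.

Completeness means that some minor of $\Phi$ is nonzero. A nonzero polynomial in the entries of complex matrices is nonzero for almost all Hermitian matrices. To prove completeness for almost all observables, it therefore suffices to give one example with complex matrices.

### 3.2 Two-time signals

We first use the $R=DS^2$ words

$$
X=U^sA_\alpha U^{s'},\qquad 1\le s\le S,\quad 0\le s'\le S-1. \tag{13}
$$

The entries of (9) are then the signals (2), with length at most $4S-1$.

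#### 3.2.1 Required signal length

**Result 5.** *Let $U$ have simple spectrum. For almost all Hermitian $A_1,\dots,A_D$ the following hold.*

*(a) If $r=\lfloor\sqrt D\rfloor\le N$, the two-time signals up to length*

$$
t_{\max}=4\lceil N/r\rceil-1 \tag{14}
$$

*determine all levels $z_n$ and all products $A^\alpha_{nm}A^\beta_{mn}$.*

*(b) If $(2t_{\max}+1)(\lceil\sqrt{2D}\rceil+1)\le N$, they do not determine the levels. The conclusion of Result 3 then holds with $\bar C_{\alpha\beta}(t)$ replaced by all $C_{\alpha\beta}(s,s')$, $0\le s,s'\le t_{\max}$.*

*Proof of (a).* Put $S=\lceil N/r\rceil$ and divide the levels into $r$ groups of at most $S$ levels. For each ordered pair of groups take one operator, with entries one on the corresponding block and zero elsewhere. By Vandermonde's determinant, the words (13) built from this operator span all matrices supported on that block. The words are therefore complete, and Result 4 gives the levels. Eq. (12) continues (2) to all positive times, and a Vandermonde inversion in $s$ and $s'$ gives its amplitudes.

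*Proof of (b).* We argue as for Result 3. A real linear combination of the signals now has the form

$$
f=\sum_n\lambda(\theta_n)\cdot a_{nn}+\sum_{n,m}a_{nm}^\dagger\,\Lambda(\theta_n,\theta_m)\,a_{nm},
$$

where $\Lambda$ is Hermitian and of degree at most $t_{\max}$ in each angle. Because $a_{mn}=\bar a_{nm}$, we may assume $\Lambda(\theta,\phi)=\Lambda(\phi,\theta)^T$. Stationarity then gives $\Lambda(\theta_n,\theta_m)a_{nm}=0$ for $n\ne m$.

Choose $\lceil\sqrt{2D}\rceil+1$ disjoint groups of $2t_{\max}+1$ levels. They form at least $D$ unordered pairs. Assign a different pair to each $\alpha$, and set $a_{nm}=e_\alpha$ whenever $n$ and $m$ lie in the two different groups of that pair. Set all other entries to zero.

Column $\alpha$ of $\Lambda$ then vanishes on a product grid with $2t_{\max}+1$ points per side, so it vanishes identically. As before, $\lambda=0$ follows. ∎

The gain from $D$ operators is thus of order $\sqrt D$. For $D\ge81$ and large $N$, the length (14) is below $T_H/2$. In addition to the true products $A^\alpha_{nn}A^\beta_{nn}$, the method yields all transition strengths $|A^\alpha_{nm}|^2$.

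No assumption on the classical dynamics was made. On the torus every Hermitian matrix quantizes a real trigonometric polynomial, so the result also applies to smooth observables with independent Gaussian Fourier coefficients of nonzero variance. However, it gives no lower bound on $\sigma$.

#### 3.2.2 Stability

For such a bound we use the usual Gaussian model for the matrix elements of a chaotic system without time reversal symmetry. On the spectrum we impose only a density condition:

**(L)** Every half-open arc of length $2\pi/S$ contains at most $bN/S$ levels.

**Result 6.** *Let $U$ satisfy (L), and let the $A_\alpha$ be independent GUE matrices with $\mathbb E|A^\alpha_{nm}|^2=1/N$. If*

$$
S\ge26\,bN\sqrt{\ln N/D}, \tag{15}
$$

*then the words (13) are well conditioned with probability at least $1-1/N$.*

The proof is given in Appendix C.1. Stability costs a factor of order $b\sqrt{\ln N}$ in signal length. Nearly or exactly degenerate levels are allowed.

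### 3.3 Multi-time signals

Correlations of higher order change the power of $N$ while the number of operators stays fixed.

**Result 7.** *(a) Let $U$ have simple spectrum and let $j\ge0$. For almost all Hermitian $A_0,\dots,A_j$, the $(4j+2)$-point signals up to length*

$$
t_{\max}=4(j+1)\big\lceil N^{1/(j+1)}\big\rceil+1 \tag{16}
$$

*determine all levels.*

*(b) Fix $0<\gamma<1$ and $b$. Put $S=\lceil N^\gamma\rceil$ and $l=\lceil7/\gamma\rceil$. Let $U$ have any spectrum satisfying (L), and Haar distributed eigenvectors. Then the words*

$$
X=U^{s_1}Z\,U^{s_2}Z\cdots Z\,U^{s_{2l}},\qquad1\le s_i\le S, \tag{17}
$$

*built from the single smooth observable $Z=e^{2\pi ix}$, are well conditioned with probability tending to one as $N\to\infty$. The signal length is $t_{\max}=4lS+1=O(N^\gamma)$.*

*Proof of (a).* Put $S=\lceil N^{1/(j+1)}\rceil$ and use the words

$$
U^{s_j}A_j\cdots U^{s_1}A_1U^{s_0}\,A_0\,U^{s_0'}A_1U^{s_1'}\cdots A_jU^{s_j'},\qquad1\le s_i,s_i'\le S.
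$$

For the complex example take $A_0=|u\rangle\langle v|$. Each word is then a column vector times a row vector. The columns span the last of the spaces

$$
E_0=\sum_{s=1}^SU^s\,\mathbb Cu,\qquad E_i=\sum_{s=1}^SU^sA_iE_{i-1}.
$$

For every $d\le N$ there is a $d$-dimensional space $E$ with $\dim\sum_{s=1}^SU^sE=\min(N,dS)$. Indeed, take the indicator vectors of $d$ disjoint nonempty groups of at most $S$ levels, containing $\min(N,dS)$ levels in total.

Choose $\mathbb Cu$, and then each $A_iE_{i-1}$, to be such a space. This gives $E_j=\mathbb C^N$. The transposed construction makes the rows span. Each of the two properties is the nonvanishing of a polynomial in $u,v,A_1,\dots,A_j$, so both can be met at once. The words are then complete. ∎

For example, two operators and six-point signals need only $t_{\max}\approx8\sqrt{T_H}$.

Part (b) is proved in Appendix C.2. It includes the circular unitary ensemble for $\gamma<2/3$. Since $Z$ is diagonal, the signals in (b) are exact sums over the periodic orbits of the quantum graph with transition amplitudes $U_{q'q}$, in the sense of [21].

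### 3.4 The cat map

We return to the system for which the conjecture fails. In the notation of Appendix A, the word $Z^{m_1}U\cdots Z^{m_L}U$ equals $T_yU^L$ up to a phase, where

$$
y=\sum_jm_j\varepsilon^{j-1}\in\mathbb Z_N[\sqrt3],\qquad\varepsilon=2+\sqrt3.
$$

Put $h=\lceil\log_2N\rceil$ and $L=2h+2$. We claim that every $y$ occurs with $|m_j|\le6$.

Start from $\varepsilon^{-h}y=n_0+n_1\varepsilon$ with $|n_0|,|n_1|\le N/2$. Write each coefficient as $4c+r$ with $|r|\le2$, and apply $4\varepsilon^j=\varepsilon^{j-1}+\varepsilon^{j+1}$. This is the toppling rule of a dissipative sandpile. One round turns a bound $B$ on the coefficients into $B/2+3$, and widens their range by one place on each side. After $h$ rounds all coefficients are smaller than 7 in modulus and lie in the places $-h,\dots,h+1$. This proves the claim.

Choose one word for each $y$. These $R=N^2$ words are orthogonal, so $\sigma=R/N$. By (7), the signals (9) are exact periodic orbit sums. Eq. (11) therefore quantizes this chaotic map exactly, and with optimal conditioning, from orbits of period at most $4\lceil\log_2N\rceil+5$.

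## 4 Conclusion

Cross-correlated periodic orbit sums contain the level curvatures in addition to the products of diagonal matrix elements, and the formula that omits them is false. For these sums $T_H/2$ is generically an exact barrier, which answers the question of [1] for quantum maps. The barrier is a property of the orbit averages and not of chaotic dynamics. Keeping the time lags gives the optimal order $T_H/\sqrt D$ for two-time signals, and any power $T_H^\gamma$ for signals of finite order.

Three points remain open.

- Good conditioning has been proved for two random matrix models and for the cat map, but not for a given nonlinear system.
- For such a system, the expansion (1) with its $\hbar$ corrections would have to reach the accuracy required by Result 4.
- The extension to flows, and numerical tests of the method, have not been carried out.

## Appendix A. Diagonal matrix elements of the cat map

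We prove Result 2. The use of a quadratic ring and of exponential sums over its units follows the arithmetic theory of the cat map [22,23].

**Translation operators.** Let $\mathcal O=\mathbb Z_N[\sqrt3]$. Write $\operatorname{re}x$ and $\operatorname{im}x$ for the coefficients of $1$ and $\sqrt3$, write $\bar x$ for the conjugate, and put $\mathsf n(x)=x\bar x$. Fractions are taken modulo $N$.

With $P\psi(q)=\psi(q+1)$ and $x=a-b\sqrt3$, define $T_x=\omega^{ab/2}Z^aP^b$. These operators form an orthogonal basis of the matrices. Up to sign, they quantize the Fourier modes on the torus. Shifting $q'$ or $q$ in (6) gives $PU=\omega Z^2UZ^{-1}$ and $UP=\omega ZUZ^{-2}$. Hence

$$
T_xT_y=\omega^{\operatorname{im}(\bar xy)/2}\,T_{x+y},\qquad UT_xU^{-1}=T_{\varepsilon x},\qquad\varepsilon=2+\sqrt3. \tag{A.1}
$$

**Simplicity of the spectrum.** Since 3 is not a square modulo 7, the ring $\mathcal O/7\mathcal O$ is a field with 49 elements. From $\varepsilon^4=-1+14\varepsilon^2$ we see that $\varepsilon$ has order 8 modulo 7, and that $\varepsilon^8-1$ is divisible by 7 but not by 49. The order of $\varepsilon$ modulo $7^j$ is therefore $8\cdot7^{j-1}$. In particular, $U^\tau$ is a scalar for $\tau=8\cdot7^{\ell-1}$.

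By (A.1), the dimension of the commutant of $U$ is the number of orbits of multiplication by $\varepsilon$ on $\mathcal O$. The $48\cdot49^{j-1}$ elements of additive order $7^j$ form $6\cdot7^{j-1}$ orbits. The total is $1+\sum_{j=1}^\ell6\cdot7^{j-1}=N$. This dimension is also the sum of the squared multiplicities, so all multiplicities are one.

**Traces.** Let $8\nmid t$, so that $1-\varepsilon^t$ is a unit. Then $|\operatorname{tr}U^t|^2$ equals the number of solutions of $\varepsilon^tx=x$, which is one. From $\operatorname{tr}U^t=\operatorname{tr}(T_yU^tT_{-y})$ and (A.1) we obtain

$$
\operatorname{tr}(T_xU^t)=\omega^{g\,\mathsf n(x)}\operatorname{tr}U^t,\qquad g=\frac{\operatorname{im}\varepsilon^t}{2\,\mathsf n(1-\varepsilon^t)}.
$$

Because the spectrum is simple, averaging over one period $\tau$ extracts the diagonal part of an operator. Therefore

$$
\Big|\sum_n(T_x)_{nn}(T_y)_{nn}z_n^t\Big|=\Big|\frac1\tau\sum_{s=1}^\tau\operatorname{tr}\big(T_{\varepsilon^sx}T_yU^t\big)\Big|=\Big|\frac1\tau\sum_{s=1}^\tau\omega^{\operatorname{re}(c\bar xy\,\varepsilon^{s})}\Big|, \tag{A.2}
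$$

where $c=2g+\sqrt3/6$. This is a unit because $\operatorname{im}c\not\equiv0\pmod7$.

**The exponential sum.** For fixed nonzero $x,y\in\mathbb Z[\sqrt3]$, write $c\bar xy=7^v\xi$ with $\xi$ a unit. The exponent $v$ depends only on $x$ and $y$. Put $k=\ell-v$, which we may assume to be at least 2, and $m=\lceil k/2\rceil$.

We have $\varepsilon^{8\cdot7^{m-1}}=1+7^m\rho$ with $\rho$ a unit. Since this number has norm one, $\operatorname{re}\rho\equiv0\pmod{7^m}$. Its $j$th power is $1+j7^m\rho$ modulo $7^k$.

Replace $s$ by $s+8\cdot7^{m-1}j$ in (A.2) and average over $j$. All terms cancel except those with $\operatorname{re}(\xi\varepsilon^s\rho)\equiv0$, or equivalently $\operatorname{im}(\xi\varepsilon^s)\equiv0$, modulo $7^{k-m}$.

If $s$ and $s'$ both survive, then $\varepsilon^{s-s'}$ is congruent modulo $7^{k-m}$ to an integer whose square is one, and hence to $\pm1$. At most two residues of $s$ modulo $8\cdot7^{k-m-1}$ therefore survive. Thus (A.2) is at most $2\cdot7^{-\lfloor k/2\rfloor}=O(N^{-1/2})$.

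Eq. (8) follows by expanding $A-\bar A$ and $B-\bar B$ in finitely many $T_x$ with $x\neq0$. ∎

## Appendix B. Stability of the generalized eigenvalue problem

We prove Result 4. Write $\tilde{\mathbf H}^{(p)}=\mathbf H^{(p)}+\mathbf E^{(p)}$. Then $\|\mathbf E^{(p)}\|\le\eta$, where $\eta=R\epsilon\le\sigma/4$.

By (10), the $N^2$ nonzero singular values of $\mathbf H^{(0)}$ are at least $\sigma$. Hence $\mathbf P^\dagger\tilde{\mathbf H}^{(0)}=\mathbf D\mathbf Q^\dagger$ with a diagonal matrix $\mathbf D\ge\sigma-\eta$. If $\Pi$ projects onto $\ker\Phi$, then $\mathbf D\mathbf Q^\dagger\Pi=\mathbf P^\dagger\mathbf E^{(0)}\Pi$. It follows that

$$
\|\mathbf Q^\dagger\Pi\|\le\frac\eta{\sigma-\eta}\le\frac13.
$$

The square matrix $M_2=\Phi\mathbf Q$ therefore has smallest singular value at least $(8\sigma/9)^{1/2}$. The same argument applies to $M_1=\mathbf P^\dagger\Phi^T\Sigma$. Multiplying the pencil (11) by $M_1^{-1}$ and $M_2^{-1}$ turns it into

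$$
\mathcal U+F_1-z(1+F_0),\qquad\|F_p\|\le\frac{9\eta}{8\sigma}\le\frac9{32}.
$$

Its eigenvalues are those of $\mathcal U+F$, where

$$
F=(1+F_0)^{-1}(F_1-F_0\,\mathcal U),\qquad\|F\|\le4\eta/\sigma=\delta.
$$

Since $\mathcal U$ is normal, all eigenvalues of $\mathcal U+uF$ with $0\le u\le1$ lie within $\delta$ of its spectrum. Continuity in $u$ gives the count in each connected group of discs. ∎

## Appendix C. Random matrix estimates

Define

$$
K_{nm}=\frac1S\sum_{s=1}^S(z_n\bar z_m)^s,\qquad\nu=\max_n\sum_m|K_{nm}|^2\ge1.
$$

For levels at angular distance $\phi\le\pi$ we have $|K_{nm}|\le\min(1,\pi/S\phi)$. Summing over arcs of length $2\pi/S$, condition (L) gives

$$
\nu\le2\Big(1+\sum_{j\ge1}\frac1{4j^2}\Big)\frac{bN}S\le\frac{3bN}S. \tag{C.1}
$$

We use two standard inequalities [24].

**(I)** Let $Y_1,\dots,Y_D$ be independent Hermitian $d\times d$ matrices with $\mathbb E\,e^{-uY_\alpha}\le e^g$ for some $u>0$. Then the smallest eigenvalue of their sum is at most $y$ with probability at most $d\,e^{uy+Dg}$.

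**(II)** A centred Gaussian $d\times d$ matrix $Y$ satisfies $\mathbb E\|Y\|\le\sqrt{2v\ln2d}$, where $v=\max(\|\mathbb EYY^\dagger\|,\|\mathbb EY^\dagger Y\|)$.

### C.1 Two-time signals

Let $i=(n,m)$ be a double index, put $i^T=(m,n)$, and put $g_i=\sqrt N\,A_{nm}$. For the words (13),

$$
\Phi\Phi^\dagger=\frac{S^2}N\sum_\alpha Y_\alpha,\qquad(Y_\alpha)_{ii'}=g^\alpha_i\,\bar g^\alpha_{i'}\,\mathcal K_{ii'}.
$$

Here $Y_\alpha\ge0$, $\mathcal K_{ii}=1$ and $|\mathcal K_{ii'}|=|K_{nn'}||K_{mm'}|$.

For the GUE, $\mathbb E\,g_i\bar g_{i'}=\delta_{ii'}$ and $\mathbb E\,g_ig_{i'}=\delta_{i^Ti'}$. Hence $\mathbb EY_\alpha=1$. By Wick's theorem, $\mathbb EY_\alpha^2$ is diagonal with entries

$$
1+|\mathcal K_{ii^T}|^2+\sum_{i'}|\mathcal K_{ii'}|^2\le2+\nu^2\le3\nu^2.
$$

Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we get $\mathbb E\,e^{-uY_\alpha}\le\exp(-u+\frac32u^2\nu^2)$. Now apply (I) with $d=N^2$, $y=D/2$ and $u=1/(6\nu^2)$. It shows that $\sigma<R/2N$ has probability at most $N^2\exp(-D/24\nu^2)$.

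Eqs. (15) and (C.1) imply $D\ge72\nu^2\ln N$, so this probability is at most $1/N$. This proves Result 6. ∎

### C.2 Multi-time signals

Let $\operatorname{Ad}X$ be the map $M\mapsto XMX^\dagger$ on matrices with the Hilbert–Schmidt norm. A subscript 0 denotes the restriction of such a map to traceless matrices. The time average $\mathcal T=S^{-1}\sum_{s=1}^S\operatorname{Ad}U^s$ multiplies the entry $M_{nm}$ by $K_{nm}$.

**Reduction to one factor.** For the words (17), put $\Psi=R^{-1}\sum_i\operatorname{Ad}X_i$ and $\mathcal F=\Phi\Phi^\dagger/R$. The words are unitary, so $\operatorname{Tr}\mathcal F=N$ and

$$
\operatorname{Tr}\mathcal F^2=R^{-2}\sum_{i,j}|\operatorname{tr}X_i^\dagger X_j|^2=\|\Psi\|_{\rm HS}^2=1+\|\Psi_0\|_{\rm HS}^2.
$$

The map $\Psi$ is a product of $l$ factors $\mathcal T(\operatorname{Ad}Z)\mathcal T$, separated by the unitary map $\operatorname{Ad}Z$. Therefore

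$$
\|N\mathcal F-1\|\le\|N\mathcal F-1\|_{\rm HS}=N\|\Psi_0\|_{\rm HS}\le N^2\,\big\|(\mathcal T(\operatorname{Ad}Z)\mathcal T)_0\big\|^l. \tag{C.2}
$$

**Replacing $Z$ by a Haar unitary.** In the eigenbasis of $U$, the observable is $W^\dagger ZW$ with $W$ Haar distributed. Let $\Delta$ be the diagonal matrix of the ordered eigenvalues of an independent Haar unitary. Then $V=W^\dagger\Delta W$ is Haar distributed.

We have $\mathbb E|\operatorname{tr}\Delta^t|^2=t$ for $1\le t\le N$. By the Erdős–Turán inequality, the expected discrepancy of these eigenvalues is $O(1/k+\sqrt k/N)$ for every $k\le N$. Taking $k\approx N^{2/3}$ gives

$$
\mathbb E\|V-W^\dagger ZW\|=\mathbb E\|\Delta-Z\|=O(N^{-2/3}). \tag{C.3}
$$

The same discrepancy bound shows that the circular unitary ensemble satisfies (L) with $b=2$, with probability tending to one, when $\gamma<2/3$.

**Comparison with Gaussian matrices.** This step follows Pisier's treatment of quantum expanders [25]. Let $G=V|G|$ have independent complex Gaussian entries of variance $1/N$. The two polar factors are independent.

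By unitary invariance, $\mathbb E\operatorname{Ad}|G|$ acts on traceless matrices as the scalar

$$
\chi=\frac{\mathbb E(\operatorname{tr}|G|)^2-1}{N^2-1}.
$$

From $\mathbb E\operatorname{tr}|G|^2=N$, $\mathbb E\operatorname{tr}|G|^4=2N$ and Hölder's inequality we get $\mathbb E\operatorname{tr}|G|\ge N/\sqrt2$. Hence $\chi\ge1/3$ for $N\ge2$.

Let $G'$ be an independent copy of $G$. Then $\mathbb E\operatorname{Ad}G'$ vanishes on traceless matrices. Moreover, with the independent matrices $G_\pm=(G\pm G')/\sqrt2$,

$$
\operatorname{Ad}G-\operatorname{Ad}G'=G_+\otimes\bar G_-+G_-\otimes\bar G_+.
$$

Applying Jensen's inequality first to $|G|$ and then to $G'$ gives

$$
\mathbb E\|(\mathcal T(\operatorname{Ad}V)\mathcal T)_0\|\le3\,\mathbb E\|(\mathcal T(\operatorname{Ad}G)\mathcal T)_0\|\le6\,\mathbb E\|Y\|,
$$

where $Y_{nm,n'm'}=K_{nm}\,G_{nn'}\,\bar G'_{mm'}\,K_{n'm'}$.

For fixed $G'$, the matrix $Y$ is Gaussian. Averaged over $G$, both $YY^\dagger$ and $Y^\dagger Y$ are block diagonal in the first index, with norm at most $(\nu/N)\|G'\|^2$. Applying (II) to $Y$, and then to $G'$, yields $\mathbb E\|Y\|=O(\sqrt{\nu/N}\,\ln N)$.

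**Completion of the proof.** Combining this bound with (C.1) and (C.3), we find

$$
\mathbb E\|(\mathcal T(\operatorname{Ad}Z)\mathcal T)_0\|=O\big(N^{-\gamma/2}\ln N+N^{-2/3}\big).
$$

By Markov's inequality, this norm is at most $N^{-\gamma/3}$ with probability tending to one. Eq. (C.2) then gives $\|N\mathcal F-1\|\le N^{-1/3}\le1/2$ for $N\ge8$. Thus $\sigma\ge R/2N$, which proves Result 7(b). ∎

## References

[1] J. Main, Phys. Rep. 316 (1999) 233; arXiv:chao-dyn/9902008.

[2] K. Weibert, J. Main and G. Wunner, arXiv:nlin/0110005.

[3] T. Stroschein, D. Castaldo and M. Reiher, arXiv:2507.15148.

[4] M. V. Berry and J. P. Keating, J. Phys. A 23 (1990) 4839; Proc. R. Soc. Lond. A 437 (1992) 151.

[5] S. Müller and M. Sieber, arXiv:2605.19019.

[6] E. B. Bogomolny, Nonlinearity 5 (1992) 805.

[7] E. G. Vergini, J. Phys. A 33 (2000) 4709; F. Revuelta, E. Vergini, R. M. Benito and F. Borondo, Phys. Rev. E 102 (2020) 042210.

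[8] J. Main, K. Weibert, V. A. Mandelshtam and G. Wunner, Phys. Rev. E 60 (1999) 1639.

[9] J. Main and G. Wunner, Phys. Rev. E 60 (1999) 1630.

[10] S. Hortikar and M. Srednicki, arXiv:chao-dyn/9908009.

[11] K. Weibert, J. Main and G. Wunner, arXiv:nlin/0005045.

[12] K. Weibert, J. Main and G. Wunner, arXiv:nlin/0203023 and arXiv:nlin/0204039.

[13] M. Wilkinson, J. Phys. A 20 (1987) 2415.

[14] M. R. Wall and D. Neuhauser, J. Chem. Phys. 102 (1995) 8011.

[15] V. A. Mandelshtam, H. S. Taylor and A. J. Shaka, J. Magn. Reson. 133 (1998) 304.

[16] M. Fliess, J. Math. Pures Appl. 53 (1974) 197.

[17] I. Klep and Š. Špenko, arXiv:1506.03460; see also Y. Jia and A. Capel, arXiv:2301.08241.

[18] J. H. Hannay and M. V. Berry, Physica D 1 (1980) 267.

[19] J. P. Keating, Nonlinearity 4 (1991) 309.

[20] M. Feingold and A. Peres, Phys. Rev. A 34 (1986) 591; B. Eckhardt et al., Phys. Rev. E 52 (1995) 5893.

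[21] T. Kottos and U. Smilansky, Ann. Phys. 274 (1999) 76.

[22] P. Kurlberg and Z. Rudnick, Ann. of Math. 161 (2005) 489; P. Kurlberg, L. Rosenzweig and Z. Rudnick, Nonlinearity 20 (2007) 2289.

[23] D. Kelmer, arXiv:0802.3237.

[24] J. A. Tropp, Found. Trends Mach. Learn. 8 (2015) 1, Theorems 3.6.1 and 4.1.1.

[25] G. Pisier, J. Eur. Math. Soc. 16 (2014) 1183.
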